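\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kt}{\tilde k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{center}
{\Large\bf An exact sum rule for NLO friction\\[2mm]
in symmetry restoring phase transitions}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\begin{quote}
A fast charge entering a bubble of restored gauge symmetry radiates, and the
recoil slows the bubble wall. This friction has so far been estimated with step
function and WKB wavemodes and cuts in phase space. We derive an exact sum rule
that needs neither. For any smooth wall, the asymptotic momentum transfer at order
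$g^2$ equals a trace over two one-dimensional Schr\"odinger operators plus an
explicit non-negative remainder. The trace is strictly positive, so it bounds the
friction from below, and for the quartic wall we reduce it to a single integral
for all couplings. We then obtain the full friction, for general wall shape,
through the first subleading term in both the thick and the thin wall limit. For
thick walls it is $(g^2/8\pi)\,m_{h,s}\ln(m/m_{h,s})$ plus a calculable constant,
where $m$ is the vector mass in the broken phase and $m_{h,s}$ the Higgs mass in
the symmetric phase. For thin walls it is fixed by one reflection probability, and
its limit is never below $(2+\pi)g^2m_{h,s}/8\pi^2$.
\end{quote}

\tableofcontents

\section{Introduction}

The gravitational waves and other relics of a cosmological first order phase
transition depend on how fast its bubbles expand. When the Lorentz factor
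$\gamma_w$ of a wall is large, plasma particles cross it independently. The
friction pressure is then their flux times the average momentum $\vev{\Delta p}$
that each of them gives to the wall,
\begin{equation}\label{eq:pressure}
 {\cal P}\simeq \gamma_w\, n\,\vev{\Delta p}\ ,
\end{equation}
with $n$ the number density in the plasma frame. At leading order (LO),
$\vev{\Delta p}\propto1/\gamma_w$ and the pressure saturates \cite{BM09}. At
next-to-leading order (NLO), emission of vectors with a phase dependent mass makes
$\vev{\Delta p}$ tend to a constant $\vev{\Delta p}_\infty$
\cite{BM17,AV,GJS,ABPV}, which controls the terminal velocity.

Azatov, Barni and Petrossian-Byrne \cite{ABP} computed this constant for
transitions that restore a gauge symmetry. They divided phase space into a region
where the wall is treated as a step and a region where the modes are treated in a
reduced WKB approximation. Identifying the inverse wall width with the symmetric
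phase Higgs mass $\mu\equiv m_{h,s}$, they fitted their numerical results by
\begin{equation}\label{eq:old}
 \vev{\Delta p}_\infty\simeq\frac{g^2\mu}{8\pi^2}
 \begin{cases}5\ ,& m\ll\mu\quad\text{(thin wall)}\\
 2\,[1+\ln(m/\mu)]\ ,& m\gg\mu\quad\text{(thick wall)}\end{cases}
\end{equation}
where $m$ is the vector mass in the broken phase. Long, Shakya and Ziegler
\cite{LSZ} later studied finite $\gamma_w$, using transverse WKB modes and infrared
cut-offs. In these calculations the integrals are sensitive to the position of the
cuts, so the coefficients are not controlled and the shape of the wall does not
enter. To our knowledge, no exact result for a smooth wall is available.

In this paper we remove these approximations. We work in the model of \cite{ABP},
\begin{equation}
 {\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}+|D_\mu H|^2-V(\sqrt2|H|)+gJ^\mu A_\mu\ ,
\end{equation}
where $J^\mu$ is the conserved current of a massless particle. At high energy this
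particle acts as a classical source on a light ray. Classical sources were used in
\cite{Hoche,LT} for radiation from a decelerating charge. Here the charge moves
uniformly and the vector mass varies. Our main observation is that causality then
allows the phase space integral to be done without knowing the wavemodes, up to a
non-negative remainder that is simple in both limits of \eqref{eq:old}.

Section~\ref{sec:setup} recalls the wavemodes and takes the high energy limit.
Section~\ref{sec:sumrule} proves the sum rule. Section~\ref{sec:results} applies it
to the quartic wall and derives the thick and thin wall expansions, and
section~\ref{sec:summary} compares them with earlier work.
Appendix~\ref{app:step} contains the step wall integrals, which also give an
independent check of the sum rule.

\section{Theoretical setup}\label{sec:setup}

We use the rest frame of a planar wall, $\vev{|H|}=v(z)/\sqrt2$, with the broken
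phase on the left. Define
\begin{equation}
 M(z)=g\,v(z)\ ,\qquad W(z)=-M'(z)/M(z)\ .
\end{equation}
We assume that $M$ is smooth and positive, with $M(-\infty)=m$, $W(-\infty)=0$ and
$W(+\infty)=\mu>0$, and that $W$ and its derivatives approach their limits
exponentially. For a solution of $v''=V'(v)$ one has $\mu^2=V''(0)$, but we will
not need this equation.

\subsection{Wall polarisations}

The vector field has two $\tau$ polarisations and one $\lambda$ polarisation, which
do not mix \cite{FM,ABPV}. For energy $\omega$ and transverse momentum $k_\perp$,
their profiles $\tau(z)$ and $\lambda(z)$ are eigenfunctions of
\begin{equation}\label{eq:H}
 H_\tau=-\partial_z^2+M^2\ ,\qquad H_\lambda=-\partial_z^2+M^2+W^2+W'\ ,
\end{equation}
with eigenvalue $E^2=\omega^2-k_\perp^2$. The wavenumber far to the left is
$k=\sqrt{E^2-m^2}$. Far to the right it is $\kt=E$ for $\tau$ and
$\kt=\sqrt{E^2-\mu^2}$ for $\lambda$.

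A quantum can leave to the right ($R$), leave to the left ($L$), or stay bound to
the wall ($B$). The emission amplitude contains the complex conjugate of the
outgoing mode. We list this function, the final $z$-momentum $k_{\rm out}$, and the
measure $d\rho$ in the completeness relation:
\begin{center}
\begin{tabular}{c|l|c|c}
 & function in the amplitude & $k_{\rm out}$ & $d\rho$\\\hline
 $R$ & unit wave incident from the right & $\kt$ & $d\kt/2\pi$\\
 $L$ & unit wave incident from the left & $-k$ & $dk/2\pi$\\
 $B$ & normalised bound state & $0$ & discrete sum
\end{tabular}
\end{center}
Bound states do occur: the quartic wall binds a $\lambda$ mode for
$3/4<m^2/\mu^2<2$ \cite{FM}. In every channel $|k_{\rm out}|\le E$. We will need
the transforms
\begin{equation}
 \hat\tau(\Omega)=\int dz\,e^{i\Omega z}\,\tau(z)\ ,\qquad
 \hat\chi(\Omega)=\int dz\,e^{i\Omega z}\,M(z)\lambda(z)
\end{equation}
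only for $\Omega>E$. There the tails of the integrands oscillate, and we damp them
adiabatically as usual.

\subsection{Exchanged momentum and the high energy limit}\label{sec:limit}

Let a massless scalar of energy $p$ hit the wall at normal incidence, which a boost
along the wall can always arrange. Let $q^z$ be its final $z$-momentum and
$\Omega=p-q^z$. The tree level emission probability and momentum transfer are
\cite{ABPV,ABP}
\begin{equation}\label{eq:start}
 dN=\frac{g^2}{32\pi}\,\frac{d\rho\,dk_\perp^2}{\omega\,p\,|q^z|}\,|{\cal A}|^2\ ,
 \qquad \vev{\Delta p}=\int dN\,(\Omega-k_{\rm out})\ ,
\end{equation}
where sums over polarisations and channels are understood. One $\tau$ polarisation
decouples, and
\begin{equation}
 {\cal A}_\tau=\frac{2p\,k_\perp}{E}\,\hat\tau(\Omega)\ ,\qquad
 {\cal A}_\lambda=\frac{2p-\Omega}{E}\,\hat\chi(\Omega)\ .
\end{equation}

At fixed $E$ we trade $k_\perp$ for $\Omega$. The mass shell condition
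$q_z^2=(p-\omega)^2-k_\perp^2$ gives $\omega=\Omega-(\Omega^2-E^2)/2p$. Hence
$dk_\perp^2/(\omega|q^z|)=2\,d\Omega/p$ and
\begin{equation}
 k_\perp^2=(\Omega^2-E^2)F_\tau\ ,\qquad
 F_\tau\equiv\Big(1-\frac{\Omega+E}{2p}\Big)\Big(1-\frac{\Omega-E}{2p}\Big)\ .
\end{equation}
With $F_\lambda\equiv(1-\Omega/2p)^2$, eq.~\eqref{eq:start} becomes exactly
\begin{equation}\label{eq:dN}
 dN=\frac{g^2}{4\pi}\frac{d\Omega}{E^2}
 \Big[d\rho_\tau\,(\Omega^2-E^2)F_\tau|\hat\tau|^2
     +d\rho_\lambda\,F_\lambda|\hat\chi|^2\Big]\ ,\qquad E<\Omega<2p-E\ .
\end{equation}
The energy $p$ now appears only in the range and in $F_{\tau,\lambda}$. The range
grows with $p$, both factors increase to $1$, and $\Omega-k_{\rm out}\ge0$. So
\emph{for every wall, $\vev{\Delta p}$ is a non-negative, non-decreasing function
of $p$}. By monotone convergence, its limit $\vev{\Delta p}_\infty$ is obtained by
setting $F_{\tau,\lambda}=1$ and $\Omega=\omega$. From section~\ref{sec:sumrule}
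on, $dN$ denotes this limit.

A fermion has the same limit. Contracting the polarisations with
$2(p^\mu q^\nu+p^\nu q^\mu-g^{\mu\nu}p\cdot q)$, where $2p\cdot q=\Omega^2-E^2$,
gives \eqref{eq:dN} with $F_{\tau,\lambda}=(1-\Omega/2p)^2\pm E^2/4p^2$. These
factors lie in $[0,1]$ and tend to $1$. Hence
$0\le\vev{\Delta p}\le\vev{\Delta p}_\infty$, and Fatou's lemma gives the limit.

\section{A sum rule in phase space}\label{sec:sumrule}

We split the momentum transfer into two non-negative parts,
\begin{equation}\label{eq:split}
 \vev{\Delta p}_\infty={\cal S}+{\cal R}\ ,\qquad
 {\cal S}=\int dN\,(\omega-E)\ ,\qquad
 {\cal R}=\int dN\,(E-k_{\rm out})\ .
\end{equation}
Right-moving $\tau$ quanta do not contribute to ${\cal R}$. In this section we
prove that
\begin{equation}\label{eq:sumrule}
 \boxed{\ {\cal S}=\frac{g^2}{4}\,
 \Tr\Big[M^2\big(H_\tau^{-1/2}-H_\lambda^{-1/2}\big)\Big]>0\ .\ }
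\end{equation}
The trace is defined through
$H^{-1/2}=\frac2\pi\int_0^\infty d\kappa\,(H+\kappa^2)^{-1}$. In terms of the Green
functions $G_\ell=(H_\ell-s)^{-1}$, the precise statement is
\begin{equation}\label{eq:D}
 {\cal S}=\frac{g^2}{2\pi}\int_0^\infty d\kappa\,D(\kappa)\ ,\qquad
 D(\kappa)=\int dz\,M^2(z)\big[G_\tau(z,z)-G_\lambda(z,z)\big]_{s=-\kappa^2}\ .
\end{equation}

\subsection{One operator for both polarisations}

We first absorb the factor $1/E^2$ in \eqref{eq:dN}. Using $M'=-WM$ one finds
\begin{equation}\label{eq:Q}
 Q=\begin{pmatrix}\partial_z&M\\M&\partial_z-W\end{pmatrix},\qquad
 Q^\dagger Q=\begin{pmatrix}H_\tau&0\\0&H_\lambda\end{pmatrix},\qquad
 \cH\equiv QQ^\dagger=\begin{pmatrix}H_\tau&2M'\\2M'&H_\pi\end{pmatrix},
\end{equation}
with $H_\pi=-\partial_z^2+M^2+W^2-W'$. Here $\cH$ is the fluctuation operator of
$A^z$ and the Goldstone boson in Feynman gauge. Related decompositions of this
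operator are used in the theory of vacuum decay \cite{EMNS}.

Neither $Q$ nor $Q^\dagger$ has a normalisable zero mode. For $Q$ this follows from
$H_\tau\ge M^2$ and $H_\lambda=(\partial_z-W)^\dagger(\partial_z-W)+M^2\ge M^2$. A
zero mode of $Q^\dagger$ has the form $(c',Mc)$ with $c''=M^2c$. If $c\neq0$ decays
on the left, then $|c'|$ increases with $z$ and is not square integrable.

It follows that $Q/E$ maps the $\tau$ and $\lambda$ modes onto a complete
orthonormal set of modes of $\cH$. Their upper components are $\tau'/E$ and
$M\lambda/E$, with transforms $-i\omega\hat\tau/E$ and $\hat\chi/E$. Now write
\begin{equation}\label{eq:sigma}
 dN=\frac{g^2}{4\pi}\,\sigma\,dE^2d\omega\ ,\qquad
 \sigma\,dE^2=\Big[d\rho_\tau\frac{\omega^2|\hat\tau|^2}{E^2}
 +d\rho_\lambda\frac{|\hat\chi|^2}{E^2}\Big]-d\rho_\tau|\hat\tau|^2\ ,
\end{equation}
and let $e_\omega=e^{i\omega z}$. The bracket is the spectral density of $\cH$ in
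the state $(e_\omega,0)$, and the last term is that of $H_\tau$ in the state
$e_\omega$. Both are even in $\omega$, since the operators are real.

\subsection{Dispersion relation}

Let $\cG=(\cH-s)^{-1}$ and $B=2M'$. Block inversion of \eqref{eq:Q} gives
\begin{equation}\label{eq:block}
 \cK\equiv\cG_{11}-G_\tau=G_\tau B\,\cG_{22}\,BG_\tau\ ,\qquad
 \cG_{12}=-G_\tau B\,\cG_{22}\ ,\qquad \cG_{21}=-\cG_{22}BG_\tau\ .
\end{equation}
At fixed $x\equiv k_\perp^2>0$ we define the response function
\begin{equation}\label{eq:Pi}
 \Pi(\omega,x)=\int dz\,dz'\,e^{-i\omega(z-z')}\,\cK(z,z')\Big|_{s=\omega^2-x}\ .
\end{equation}
To control the infinite range of integration, let
\begin{equation}
 u=\frac1{x+M^2}\ ,\qquad j=(u''+2i\omega u')\,e_\omega\ ,\qquad
 {\cal J}=(j,\,-Bu\,e_\omega)\ .
\end{equation}
For real $\omega$ both $j$ and ${\cal J}$ are exponentially localised at the wall.
Direct substitution shows
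\begin{equation}\label{eq:subtract}
 (H_\tau-s)\,ue_\omega=e_\omega-j\ ,\qquad
 (\cH-s)(ue_\omega,0)=(e_\omega,0)-{\cal J}\ .
\end{equation}

\paragraph{Analyticity and decay:}
For $\im\omega>0$ the point $s$ lies outside the spectrum. The asymptotic
wavenumbers have the form $\sqrt{\omega^2-a}$ with $a\ge x$, so their imaginary
parts exceed $\im\omega$. Each Green function therefore decays faster than
$e^{-\im\omega|z-z'|}$. Since $B$ is integrable, \eqref{eq:block} shows that
\eqref{eq:Pi} converges and is analytic in the upper half plane.

At large $|\omega|$ we use the standard estimate for potentials with integrable
tails (see e.g.\ \cite{CK}): the Jost solutions are bounded by constants times the
asymptotic exponentials, and their Wronskian has modulus $\simeq2|\omega|$. For
$\ell=\tau,\pi$ this gives
\begin{equation}\label{eq:jost}
 \big|e^{\pm i\omega(z-z')}G_\ell(z,z')\big|\le C/|\omega|\ ,
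\end{equation}
uniformly in $z$, $z'$ and $\arg\omega\in[0,\pi]$. Iterating
$\cG_{22}=G_\pi+G_\pi BG_\tau B\,\cG_{22}$ gives the same bound for $\cG_{22}$. By
\eqref{eq:subtract}, $G_\tau e_\omega=ue_\omega+G_\tau j$. As
$\int dz\,|j/e_\omega|=O(|\omega|)$, eq.~\eqref{eq:jost} shows that
$(G_\tau e_\omega)/e_\omega$ stays bounded, and the same holds for $e_{-\omega}$.
Inserting these bounds in \eqref{eq:block} gives $\Pi=O(1/|\omega|)$.

\paragraph{Imaginary part:}
Using $G_\tau e_\omega=ue_\omega+G_\tau j$ and the three identities
\eqref{eq:block}, the boundary value of $\Pi$ on the real axis is
\begin{equation}\label{eq:Piloc}
 \Pi=\vev{{\cal J}|\cG|{\cal J}}-\vev{j|G_\tau|j}\ .
\end{equation}
These are matrix elements in normalisable states. They are real for $\omega^2<x$,
and for $\omega>\sqrt x$ their imaginary parts are $\pi$ times the spectral
densities. Poles occur only at bound states. Next, project \eqref{eq:subtract} on a
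mode of eigenvalue $s=E^2$. The left-hand sides give surface terms that oscillate,
because $\omega>E$, and vanish with the adiabatic damping. So $j$ and ${\cal J}$
have the same overlaps with the modes as $e_\omega$ and $(e_\omega,0)$. Comparison
with \eqref{eq:sigma} gives
\begin{equation}
 \im\Pi=\pi\sigma\ ,\qquad dN=\frac{g^2}{4\pi^2}\,\im\Pi(\omega,x)\,dx\,d\omega\ .
\end{equation}

Finally $\Pi(-\omega^*,x)=\Pi(\omega,x)^*$. Cauchy's theorem now yields the
unsubtracted dispersion relation
\begin{equation}\label{eq:disp}
 \Pi(\nu,x)=\frac2\pi\int_{\sqrt x}^\infty d\omega\,
 \frac{\omega\,\im\Pi(\omega,x)}{\omega^2-\nu^2}\ ,\qquad 0\le\nu<\sqrt x\ .
\end{equation}

\subsection{From phase space to a trace}

The weight in ${\cal S}$ is a positive superposition of the kernels in
\eqref{eq:disp},
\begin{equation}
 \omega-E=\omega-\sqrt{\omega^2-x}
 =\frac2\pi\int_0^{\sqrt x}d\nu\,\sqrt{x-\nu^2}\,\frac{\omega}{\omega^2-\nu^2}\ .
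\end{equation}
All integrands are non-negative, so the integrals can be exchanged. With
$\kappa^2=x-\nu^2$,
\begin{equation}
 {\cal S}=\frac{g^2}{4\pi^2}\int_0^\infty\! dx\int_0^{\sqrt x}\! d\nu\,
 \kappa\,\Pi(\nu,x)
 =\frac{g^2}{2\pi^2}\int_0^\infty\! d\kappa\,\kappa^2\int_0^\infty\! d\nu\,
 \Pi(\nu,\nu^2+\kappa^2)\ .
\end{equation}
In the last integral $s=-\kappa^2$ is fixed, and $\nu$ enters \eqref{eq:Pi} only
through the Fourier factor. The kernel $\cK$ is then continuous, integrable and
symmetric. By \eqref{eq:block} it is also a non-zero positive operator, since
$\cG_{22}>0$. Fourier inversion sets $z=z'$ and gives
\begin{equation}\label{eq:trK}
 {\cal S}=\frac{g^2}{2\pi}\int_0^\infty d\kappa\,\kappa^2\int dz\,\cK(z,z)>0\ .
\end{equation}

It remains to evaluate $\cK(z,z)$. The commutation formula
$s\,(QQ^\dagger-s)^{-1}=Q(Q^\dagger Q-s)^{-1}Q^\dagger-1$ \cite{Deift} has the upper
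left entry
\begin{equation}\label{eq:comm}
 -\kappa^2\cG_{11}(z,z')=\partial_z\partial_{z'}G_\tau(z,z')-\delta(z-z')
 +M(z)G_\lambda(z,z')M(z')\ .
\end{equation}
Write $G_\tau=f_-(z_<)f_+(z_>)$, where $f_\pm$ solve $f''=(M^2+\kappa^2)f$, decay
at $\pm\infty$ and have unit Wronskian. The first two terms on the right of
\eqref{eq:comm} combine into $f_-'(z_<)f_+'(z_>)$. On the diagonal,
$f_-'f_+'=\frac12(f_-f_+)''-(M^2+\kappa^2)f_-f_+$. Therefore
\begin{equation}
 \kappa^2\cK(z,z)=M^2\big[G_\tau(z,z)-G_\lambda(z,z)\big]
 -\frac12\frac{d^2}{dz^2}G_\tau(z,z)\ .
\end{equation}
The last term integrates to zero, because $G_\tau(z,z)$ becomes constant on both
sides of the wall. Inserting this in \eqref{eq:trK} proves \eqref{eq:D}, and with
it \eqref{eq:sumrule}.

\section{Results}\label{sec:results}

Equations \eqref{eq:split} and \eqref{eq:sumrule} give
$\vev{\Delta p}_\infty\ge{\cal S}>0$ for every wall. We first evaluate ${\cal S}$
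for the standard profile. We then find ${\cal S}+{\cal R}$ for $m\to\infty$ and for
$m\to0$ by matched asymptotic expansions, holding fixed an arbitrary monotonic
shape $M(z)/m$.

\subsection{The quartic wall}

The potential $V\propto h^2(h-v)^2$ gives $M=m/(1+e^{\mu z})$. We set $\mu=1$ and
define
\begin{equation}
 K=\sqrt{\kappa^2+m^2}\ ,\qquad\tilde\kappa=\sqrt{\kappa^2+1}\ ,\qquad
 \delta=\sqrt{m^2+1/4}\ .
\end{equation}
Farrar and McIntosh solved \eqref{eq:H} for this wall. By eq.~(89) of \cite{FM},
the Wronskian of the solutions that behave as $e^{Kz}$ on the left and as
$e^{-\kappa_\ell z}$ on the right is
\begin{equation}
 w_\ell=\frac{\Gamma(1+2\kappa_\ell)\,\Gamma(1+2K)}
 {\Gamma(K+\kappa_\ell+\frac12+\delta)\,\Gamma(K+\kappa_\ell+\frac12-\delta)}\ ,
 \qquad\kappa_\tau=\kappa\ ,\quad\kappa_\lambda=\tilde\kappa\ .
\end{equation}
Rescaling $m$ leaves $W$ unchanged. First order perturbation theory then gives
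$m^2\partial_{m^2}\ln w_\ell=\int dz\,M^2G_\ell(z,z)$, up to a surface term on the
left. That term depends only on $K$ and $m$, so it is the same for $\tau$ and
$\lambda$. Thus $D=m^2\partial_{m^2}\ln(w_\tau/w_\lambda)$, and for all $m$
\begin{equation}\label{eq:quartic}
 {\cal S}=\frac{g^2m^2}{4\pi}\int_0^\infty d\kappa\sum_\pm
 \Big(\frac1K\pm\frac1\delta\Big)
 \Big[\psi\big(K+\tilde\kappa+\tfrac12\pm\delta\big)
     -\psi\big(K+\kappa+\tfrac12\pm\delta\big)\Big]\ ,
\end{equation}
where $\psi$ is the digamma function.

For $m\to0$ the pole of $\psi$ at the origin dominates, and
\begin{equation}\label{eq:Sthin}
 D\to\frac{m^2}{2K(K+\kappa)}\ ,\qquad{\cal S}\to\frac{g^2m}{4\pi}\ .
\end{equation}
Appendix~\ref{app:step} recovers this value by direct integration over phase space.

\subsection{Thick walls}

For $m\gg\mu$, modes with $E\ll m$ or $\kappa\ll m$ probe only the tail of the
wall. After a shift of $z$, the profile there is $M=\mu y$ with $y=e^{-\mu z}$,
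whatever the shape of the core, and $W^2+W'=\mu^2$.

\paragraph{The trace:}
Split \eqref{eq:D} at $\kappa=\Lambda$, and send first $m/\mu$ and then
$\Lambda/\mu$ to infinity. For $\kappa<\Lambda$ the tail gives
$G_\ell(z,z)=I_a(y)K_a(y)/\mu$, with $a_\tau=\kappa/\mu$ and
$a_\lambda=\sqrt{1+\kappa^2/\mu^2}$. Bessel's equation implies
\begin{equation}
 2yI_aK_a=\frac{d}{dy}\Big[(y^2+a^2)I_aK_a-y^2I_a'K_a'\Big]\ .
\end{equation}
The bracket equals $a$ at $y=0$ and $y+O(1/y)$ at large $y$. Hence
$D=(a_\lambda-a_\tau)/2$, and
\begin{equation}\label{eq:inner}
 \int_0^\Lambda d\kappa\,D=\frac\mu4\Big[\ln\frac{2\Lambda}\mu+\frac12\Big]
 +O(\mu^3/\Lambda^2)\ .
\end{equation}
For $\kappa>\Lambda$ the gradient expansion holds at every $z$, with parameter
$\mu^2/(\kappa^2+M^2)$. Terms built from $M^2$ alone cancel between $\tau$ and
$\lambda$, leaving $G_\tau-G_\lambda=(W^2+W')/4(\kappa^2+M^2)^{3/2}$ at leading
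order. Then
\begin{equation}\label{eq:outer}
 \int_\Lambda^\infty d\kappa\,D=\frac14\int dz\,(W^2+W')
 \Big[1-\frac{\Lambda}{\sqrt{\Lambda^2+M^2}}\Big]+O(\mu^3/\Lambda^2)\ .
\end{equation}
The bracket tends to $1$ in the core, so $W'$ integrates to $\mu$. In the tail
$W^2dz=-\mu\,dM/M$, and the integral of the bracket against $dM/M$ from $0$ to
$M_0\gg\Lambda$ is $\ln(M_0/2\Lambda)$. The bracket thus acts on $W^2$ as a sharp
cut at $M=2\Lambda$. Adding \eqref{eq:inner} moves this cut to $M=\mu$, and
$\Lambda$ drops out:
\begin{equation}\label{eq:Sthick}
 {\cal S}=\frac{g^2}{8\pi}\Big[\int_{M(z)>\mu}dz\,W^2+\frac32\,\mu+o(\mu)\Big]\ .
\end{equation}
For the quartic wall $W=\mu(1-M/m)$, and the bracket is $\mu[\ln(m/\mu)+\frac12]$.
The exact formula \eqref{eq:quartic} confirms this. In units $\mu=1$ it gives
$D\to(\tilde\kappa-\kappa)/2$ at fixed $\kappa$, and
$D\to e^{-\theta}/(4\kappa\cosh\theta)$ at $\kappa=m\sinh\theta$. These integrate
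to $\frac14(\ln m+\frac12)$.

\paragraph{The remainder:}
Bound states need $E<\mu$, and the repulsive tail has none. Left movers need $E>m$.
The integrand of their amplitude oscillates at a rate $\gtrsim m$, except for the
reflected wave at $k\gtrsim m$, whose coefficient is smaller than any power of
$\mu/k$. Their contribution therefore vanishes as $m\to\infty$, and only
right-moving $\lambda$ quanta remain.

In units $\mu=1$ their mode is, up to a phase,
$\lambda=(4\kt\sinh\pi\kt/\pi)^{1/2}K_{i\kt}(y)$. We use
$\int_0^\infty dy\,y^{b-1}K_a(y)=2^{b-2}\,\Gamma(\frac{b+a}2)\Gamma(\frac{b-a}2)$
with $b=1-i\omega$, and $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$. This gives
\begin{equation}
 |\hat\chi|^2=\frac{2\pi\kt\sinh\pi\kt}{\cosh\pi\omega+\cosh\pi\kt}\ ,\qquad
 \int_E^\infty d\omega\,|\hat\chi|^2
 =2\kt\,\ln\frac{1+e^{-\pi(E-\kt)}}{1+e^{-\pi(E+\kt)}}\ .
\end{equation}
At energies high enough to probe the core, the last integral is still $O(E)$. The
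part of the wall with $M^2\lesssim E$ gives $O(E)$ by Plancherel's theorem. In the
rest of the wall and in the broken phase, the phase advances at a rate of at least
$M^2/2E$, and one integration by parts gives the same order. Since
$E-\kt\le1/E$, the integral for ${\cal R}$ converges like $\int dE/E^2$, uniformly
in $m$. We may therefore use the tail modes throughout. Restoring $\mu$ and setting
$t=(E-\kt)/\mu$,
\begin{equation}\label{eq:c}
 {\cal R}\to\frac{g^2\mu}{4\pi^2}\,c\ ,\qquad
 c=\int_0^1dt\,\frac{1-t^2}{1+t^2}\,\ln\frac{1+e^{-\pi t}}{1+e^{-\pi/t}}
 \approx0.19\ .
\end{equation}
Together with \eqref{eq:Sthick}, the friction on a thick wall is
\begin{equation}\label{eq:thick}
 \boxed{\ \vev{\Delta p}_\infty=\frac{g^2}{8\pi}
 \bigg[\int_{gv(z)>\mu}dz\,\Big(\frac{v'}{v}\Big)^2
 +\Big(\frac32+\frac{2c}\pi\Big)\mu+o(\mu)\bigg]\ ,\qquad m\gg\mu\ .\ }
\end{equation}
The integral grows as $\mu\ln(m/\mu)$ for every shape. The coefficient of the
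logarithm is therefore universal, and the core of the wall affects only the
constant.

\subsection{Thin walls}

For $m\ll\mu$ the remainder dominates, and it is simplest to compute
${\cal S}+{\cal R}$ at once. We split the integral at
$E=\Lambda\equiv m^{2/3}\mu^{1/3}$.

\paragraph{Hard modes, $E>\Lambda$:}
The $\tau$ contribution falls like $g^2m^2dE/E^2$ and is $O(g^2m^2/\Lambda)$. In
$H_\lambda$ we can drop $M^2$. Let $P(E)$ be the reflection probability of the
remaining potential $W^2+W'$. It does not depend on $g$, and it equals $1$ for
$E<\mu$.

On the left, the $\lambda$ mode contains a wave $b\,e^{-ikz}$, which produces a
pole $\hat\chi\simeq-imb/(\omega-k)$. This pole lies only
$E-k\simeq m^2/2E$ below the range of integration, so it dominates:
\begin{equation}
 \int_E^\infty d\omega\,|\hat\chi|^2\simeq\frac{m^2|b|^2}{E-k}\simeq2E\,|b|^2\ .
\end{equation}
The other terms in $\hat\chi$ change this by $O\big(m^2\ln(E/m)/E\big)$ for
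$E\lesssim\mu$, and by a relative amount $O(m^2/\mu E)$, up to the same logarithm,
for larger $E$. Flux conservation gives $|b|^2d\rho=P\,dk/2\pi$ in channel $L$ and
$(1-P)\,dk/2\pi$ in channel $R$. Hence
\begin{equation}
 dN_L=\frac{g^2}{4\pi^2}\frac{dE}E\,P\ ,\qquad
 dN_R=\frac{g^2}{4\pi^2}\frac{dE}E\,(1-P)\ .
\end{equation}
This is a Weizs\"acker--Williams picture: the charge carries a cloud of Goldstone
bosons, which scatter off the wall. Those reflected transfer $2E$, and those
transmitted transfer $E-\kt$. Using
$\int_\mu^\infty dE\,(1-\kt/E)=(\frac\pi2-1)\mu$, the hard modes give
\begin{equation}\label{eq:hard}
 \frac{g^2}{4\pi^2}\bigg[\Big(1+\frac\pi2\Big)\mu
 +\int_\mu^\infty dE\,\Big(1+\frac\kt E\Big)P-2\Lambda
 +O\Big(\frac{m^2}\Lambda\ln\frac\mu m\Big)\bigg]\ .
\end{equation}

\paragraph{Soft modes, $E<\Lambda$:}
These see a step, up to relative corrections $O(\Lambda/\mu)$. For $\tau$ the
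function and its derivative are continuous. For $\lambda$, the zero energy solution
in the potential $W^2+W'$ that decays on the right is $M^{-1}\int_z^\infty M^2dz'$.
It grows linearly on the left, so every wall imposes a Dirichlet condition. This is
the total reflection found in \cite{GKP,ABP}. The integrals are done in
appendix~\ref{app:step}, with the result
\begin{equation}\label{eq:soft}
 \frac{g^2}{4\pi^2}\bigg[2\Lambda-\frac{4+8\ln2-\pi}{3}\,m
 +O\Big(\frac{\Lambda^2}\mu,\frac{m^2}\Lambda\Big)\bigg]\ .
\end{equation}

In the sum of \eqref{eq:hard} and \eqref{eq:soft} the scale $\Lambda$ cancels, and
all errors are $o(m)$. For $m\ll\mu$ we obtain
\begin{equation}\label{eq:thin}
 \boxed{\ \vev{\Delta p}_\infty=\frac{g^2}{4\pi^2}
 \bigg[\Big(1+\frac\pi2\Big)\mu+\int_\mu^\infty dE\,\Big(1+\frac\kt E\Big)P(E)
 -\frac{4+8\ln2-\pi}{3}\,m+o(m)\bigg]\ .\ }
\end{equation}
Only the integral depends on the shape, and it is non-negative. For every shape,
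therefore,
\begin{equation}\label{eq:floor}
 \lim_{m\to0}\vev{\Delta p}_\infty/g^2\ \ge\ \frac{2+\pi}{8\pi^2}\,\mu\ .
\end{equation}
The constant is optimal. If $W$ rises from $0$ to $\mu$ over a length much greater
than $1/\mu$, then $P\to0$ above threshold and the bound is approached.

For the quartic wall
$P=\sinh^2[\pi(E-\kt)/\mu]/\sinh^2[\pi(E+\kt)/\mu]\le e^{-4\pi\kt/\mu}$, from
eq.~(104) of \cite{FM}. Changing variable to $t=\kt/\mu$, the integral in
\eqref{eq:thin} is at most $\mu\int_0^\infty dt\,t(1+t)e^{-4\pi t}<0.008\,\mu$.
This wall lies within $0.4\%$ of the bound.

\section{Summary and discussion}\label{sec:summary}

We have shown that the asymptotic NLO momentum transfer to any smooth symmetry
restoring wall satisfies
\begin{equation}
 \vev{\Delta p}_\infty=\frac{g^2}4\Tr\Big[M^2\big(H_\tau^{-1/2}
 -H_\lambda^{-1/2}\big)\Big]+\int dN\,(E-k_{\rm out})\ .
\end{equation}
The first term is strictly positive and the second is non-negative. The identity is
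exact at order $g^2$, and includes all polarisations, reflected quanta and bound
states. Through \eqref{eq:pressure} it gives a lower bound on the coefficient of
$\gamma_w$ in the pressure. The expansions \eqref{eq:thick} and \eqref{eq:thin}
determine that coefficient in both limits, with no adjustable cut.

\paragraph{Comparison with earlier estimates:}
For the quartic wall our results read
\begin{equation}
 \vev{\Delta p}_\infty\simeq\frac{g^2\mu}{8\pi^2}
 \begin{cases}C_0-4.27\,m/\mu\ ,\quad 5.14<C_0<5.16\ ,& m\ll\mu\\
 \pi\,[\ln(m/\mu)+0.62]\ ,& m\gg\mu\ .\end{cases}
\end{equation}
The thin wall value in \eqref{eq:old} is thus accurate to about $3\%$. For thick
walls the coefficient of the logarithm is $\pi$ rather than $2$. Moreover, the scale
that multiplies the logarithm is the Higgs mass $m_{h,s}$, and not the inverse width
of the core. The same mass sets the bound \eqref{eq:floor}, even when the core is
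much wider than $1/m_{h,s}$.

\paragraph{The sign at finite velocity:}
Section~\ref{sec:limit} shows that a massless emitter gives
$0\le\vev{\Delta p}\le\vev{\Delta p}_\infty$ at every energy. Ref.~\cite{LSZ} finds
a negative $1\to2$ pressure at intermediate $\gamma_w$ for a different case, in
which a massive emitter becomes massless. There every final state obeys
$\Delta p\ge p^z-p^0$ \cite{ABP}, and this minimum is the LO value for
transmission. Because probabilities sum to one, real and virtual corrections
together cannot push the average below it. The negative term in real emission is
offset by the reduced probability of crossing without emission.

\paragraph{Limitations:}
As in \cite{ABP}, we work at order $g^2$, with a planar wall, independent incoming
particles and no thermal masses. We have not derived the effect of a varying
emitter mass, which is argued there to be subleading at high energy. For
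$m\sim\mu$ we have evaluated only the lower bound ${\cal S}$. In that range the
remainder ${\cal R}$ still has to be integrated with the exact modes.

\appendix

\section{Step wall integrals}\label{app:step}

Set $m=1$ and $M=\Theta(-z)$. For $\tau$ in channel $R$, the mode on the left is
$2Ee^{-ikz}/(E+k)$, with $k=i\sqrt{1-E^2}$ if $E<1$. In channel $L$, the mode on the
right is $2ke^{iEz}/(E+k)$. The Fourier transform of the wave equation can be
written in two ways,
\begin{equation}
 (E^2-\omega^2)\,\hat\tau=\int_{-\infty}^0dz\,e^{i\omega z}\tau\ ,\qquad
 (\omega^2-k^2)\,\hat\tau=\int_0^\infty dz\,e^{i\omega z}\tau\ ,
\end{equation}
which we use for $R$ and $L$ respectively. The only $\lambda$ mode that couples is
$2\sin kz$ on $z<0$, up to a phase. In units of $g^2/8\pi^2$,
\begin{align}
 dN_{\tau R}&=\frac{4\,dE\,d\omega}{|E+k|^2\,(\omega^2-E^2)\,|\omega-k|^2}\ ,\\
 dN_{\tau L}&=\frac{4k^2(\omega-E)\,dk\,d\omega}
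 {E^2(E+k)^2(\omega+E)(\omega^2-k^2)^2}\ ,\qquad
 dN_{\lambda L}=\frac{4k^2\,dk\,d\omega}{E^2(\omega^2-k^2)^2}\ .
\end{align}
The integrals over $\omega>E$ follow from partial fractions. For $E>1$ we put
$k=\sinh\theta$, $E=\cosh\theta$ and $\ell=\ln(1+e^{2\theta})$. The remaining
integrals are standard in the variable $e^{-\theta}$, given
$\int_0^\infty\theta\,d\theta/\cosh\theta=2\mathsf G$ (Catalan's constant) and
$\int_0^\infty\theta\,d\theta/\sinh\theta=\pi^2/4$.

\paragraph{Momentum transfer:}
With the weight $\omega-k_{\rm out}$ we find
\begin{align}
 \tau R:\quad&4\int_0^1dE\Big[\frac{E\arccos E}{\sqrt{1-E^2}}-\ln2E\Big]
 +4\int_0^\infty d\theta\,k\,\big(e^{-2\theta}-e^{-4\theta}\ell\big)
 =\frac{38\pi-64\ln2-8}{15}\ ,\label{eq:tR}\\
 \tau L:\quad&\int_0^\infty d\theta\Big[\frac{2\theta-2ke^{-3\theta}}E
 -8k^2e^{-3\theta}\ell\Big]=4\mathsf G-\frac{13\pi+16\ln2+2}{15}\ ,\\
 \lambda L:\quad&\int_{E<\Lambda}d\theta\,\frac{2ke^\theta-2\theta}E
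 =4\Lambda-2-\pi-4\mathsf G+O\Big(\frac{\ln\Lambda}\Lambda\Big)\ .
\end{align}
The first two values are $4.468$ and $0.068$, to be compared with the numerical
$4.4$ and $0.07$ of \cite{ABP}. The three add up to
$4\Lambda-\frac23(4+8\ln2-\pi)$. This is \eqref{eq:soft}, up to a logarithm in the
error that is already allowed for in \eqref{eq:hard}.

\paragraph{Check of the sum rule:}
With the weight $\omega-E$, the $\tau R$ term is again \eqref{eq:tR}. The others are
\begin{align}
 \tau L:\quad&\int_0^\infty d\theta\Big[\frac{1+e^{-4\theta}}E
 -16k^2Ee^{-2\theta}\ell
 +\frac{2\theta}E\Big(2+e^{2\theta}-\frac{e^\theta}k\Big)\Big]
 =\frac{7\pi+64\ln2+8}{15}-\frac{\pi^2}2\ ,\\
 \lambda L:\quad&2\int_0^\infty d\theta\Big[\frac\theta k-\frac1E\Big]
 =\frac{\pi^2}2-\pi\ .
\end{align}
The rational terms, the logarithms and the terms in $\pi^2$ cancel among the three
channels, leaving $2\pi$. Restoring units, ${\cal S}=g^2m/4\pi$, in agreement with
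the value \eqref{eq:Sthin} obtained from the trace.

\end{document}
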